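\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The modulus of continuity of the Nazarov--Sodin constant}
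\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg and Wigman proved that the Nazarov--Sodin constant of a planar band-limited Gaussian field is a continuous function of the spectral measure. We determine its modulus of continuity. In the Wasserstein distance $W_p$, $1\le p\le\infty$, the constant is H\"older continuous with exponent $\min\{p/(p+2),1/2\}$, uniformly over all spectral measures in the unit disc. This is best possible for every $p$, even among monochromatic waves. The upper bound holds in every dimension. We then deduce a rate of convergence for the nodal count of arithmetic random waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pc_m$ be the set of probability measures on the closed unit ball of $\R^m$ that are invariant under $\xi\mapsto-\xi$. For $\rho\in\Pc_m$ let $f_\rho:\R^m\to\R$ be the smooth stationary centred Gaussian field with spectral measure $\rho$:
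\[
\E[f_\rho(x)f_\rho(y)]=\int e^{2\pi i\langle x-y,\xi\rangle}\,d\rho(\xi).
\]
Write $\Lambda(\rho)$ for the covariance matrix of $\nabla f_\rho(0)$ and $\lambda(\rho)$ for its least eigenvalue. We call $\rho$ \emph{degenerate} if $\lambda(\rho)=0$. Degenerate measures and atoms are allowed throughout.

\subsection{Nodal components and earlier results}

Let $m\ge2$ and $\Dc_R=[-R,R]^m$, and let $\Nc(f;R)$ be the number of connected components of $f^{-1}(0)$ contained in the interior of $\Dc_R$. The \emph{Nazarov--Sodin constant} of $\rho$ is
\begin{equation}\label{eq:cNS}
c_{NS}(\rho)=\lim_{R\to\infty}\frac{\E[\Nc(f_\rho;R)]}{(2R)^m}.
\end{equation}
It was introduced by Nazarov and Sodin \cite{NS}. Kurlberg and Wigman showed that the limit exists for every $\rho\in\Pc_2$, and their main theorem \cite[Theorem 1.3]{KW} states that $c_{NS}$ is weak-$*$ continuous on $\Pc_2$. Beliaev, McAuley and Muirhead \cite{BMM} extended this to joint continuity in the measure and the level, for planar fields satisfying some non-degeneracy conditions. Neither result gives a rate.

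Quantitative results are available for simpler objects. Beliaev and Maffucci \cite{BM} coupled two fields so that their difference on a ball is controlled by a transport distance between the spectral measures, and Beliaev and Hegde \cite{BH} compared the volumes of the level sets of coupled fields. We know of no earlier modulus of continuity for $c_{NS}$, and of no earlier obstruction to its being Lipschitz in the quadratic transport distance.

\subsection{Statement of results for stationary fields}

For $\rho,\rho'\in\Pc_m$, $1\le p\le\infty$ and $R\ge1$ put
\begin{align*}
W_p(\rho,\rho')&=\min_\Pi\big\|\,|\xi-\eta|\,\big\|_{L^p(\Pi)},\\
D_R(\rho,\rho')&=\min_\Pi\big\|\min\{1,R|\xi-\eta|\}\big\|_{L^2(\Pi)},
\end{align*}
where $\Pi=\Pi(d\xi,d\eta)$ runs over the couplings of $\rho$ and $\rho'$. For finite $p$ the distance $W_p$ metrizes the weak-$*$ topology of $\Pc_m$. Set
\[
\alpha_p=\frac{p}{p+2}\quad(1\le p\le2),\qquad \alpha_p=\frac12\quad(2\le p\le\infty).
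\]

\begin{theorem}\label{thm:upper}
For every $m\ge2$ there is a constant $C=C(m)$ such that the following holds for all $\rho,\rho'\in\Pc_m$.
\begin{enumerate}
\item For every $R\ge1$ there is a coupling of $f_\rho$ and $f_{\rho'}$ with
\[
\E\big|\Nc(f_\rho;R)-\Nc(f_{\rho'};R)\big|\le CR^m D_R(\rho,\rho').
\]
\item For every $1\le p\le\infty$,
\[
|c_{NS}(\rho)-c_{NS}(\rho')|\le C\,W_p(\rho,\rho')^{\alpha_p}.
\]
\end{enumerate}
\end{theorem}

Part (2) contains the theorem of Kurlberg and Wigman. By part (1), the map $\rho\mapsto\E[\Nc(f_\rho;R)]$ is $W_2$-Lipschitz for each fixed $R$; its continuity was predicted in \cite[\S2.1]{KW}. Remark \ref{rem:noncompact} treats measures with unbounded support.

The principal result of this paper is that in the plane part (2) cannot be improved, apart from the value of $C$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For every $1\le p\le\infty$ and $0<\epsilon\le1$ there exist $\mu,\mu'\in\Pc_2$, each supported on at most eight points of the unit circle $\Sc^1$, such that
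\[
W_p(\mu,\mu')\le\epsilon\qquad\text{and}\qquad|c_{NS}(\mu)-c_{NS}(\mu')|\ge c\,\epsilon^{\alpha_p}.
\]
\end{theorem}

Thus the modulus of continuity of $c_{NS}$ on $\Pc_2$ has exact order $\epsilon^{1/3}$ for $W_1$, and $\epsilon^{1/2}$ for $W_2$ and $W_\infty$. The same examples give one more result.

\begin{theorem}\label{thm:fourier}
For every $K\ge1$ there exist $\mu,\mu'\in\Pc_2$ supported on $\Sc^1$ such that $\widehat\mu(k)=\widehat{\mu'}(k)$ for all $|k|\le K$, but $c_{NS}(\mu)\ne c_{NS}(\mu')$.
\end{theorem}

\subsection{Statement of results for arithmetic random waves}

Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ let $\mu_n$ be the uniform probability measure on $\Sc^1\cap n^{-1/2}\Z^2$. The arithmetic random wave is the field $f_n(x)=f_{\mu_n}(\sqrt n\,x)$ on $\R^2/\Z^2$, and $\Nc(f_n)$ denotes its number of nodal components. Let $c_{\mathrm{RWM}}$ be the Nazarov--Sodin constant of the uniform measure on $\Sc^1$, and let
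\[
\Delta_n=\sup_{I}\Big|\mu_n(I)-\frac{|I|}{2\pi}\Big|,
\]
the supremum being over arcs. It is known \cite{NS,Ro,KW} that $\E[\Nc(f_n)]\sim c_{\mathrm{RWM}}\,n$ when $\Delta_n\to0$.

\begin{corollary}\label{cor:torus}
Uniformly for $n\in S$,
\[
\E[\Nc(f_n)]=c_{\mathrm{RWM}}\,n+O\big(n\Delta_n^{1/2}\big).
\]
For every $\kappa<\frac14\log\frac\pi2$ the error term is $O(n(\log n)^{-\kappa})$ along a subset of $S$ of relative density one.
\end{corollary}

\section{Discussion and outline of the proofs}

\subsection{Key ideas for the upper bound}

We join $f_\rho$ to $f_{\rho'}$ by a path of fields $F_t$. The nodal count changes only when the zero set of $F_t$ becomes singular or touches the boundary of the cube tangentially, and the Kac--Rice formula bounds the expected number of such incidents. Counting topological changes through critical points is a familiar device \cite{BMM,BMR}; see \cite[\S4.2]{HSW} for its use along an interpolation in dimension one.

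The choice of the path matters. Spectral mass that has to travel less than $1/R$ is moved along segments, using the white noise coupling of \cite{BM}. The remaining mass is faded out and replaced by independent noise. Every $F_t$ is then stationary and band-limited, which keeps the Kac--Rice bound uniform near the degenerate measures.

\subsection{Key ideas for the lower bound}

We compute $c_{NS}$ asymptotically for a sum of three plane waves, two of which have frequencies at a distance of order $1/\omega$. These two waves beat, and the nodal lines change direction twice in each beat. Whether they close up between successive beats depends on the number of wavelengths in a beat. This number is not random, so its effect survives the Gaussian averaging. Replacing $\omega$ by $\omega+\frac12$ moves the frequencies by $O(\omega^{-2})$ and can double $c_{NS}$, which is of order $1/\omega$. A fourth wave of amplitude $1/\omega$ disturbs the resonance, and gives the examples for $p<2$.

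Level lines of sums of three plane waves are the subject of Novikov's problem \cite{DMN}. Our computation uses no results from that theory.

\subsection{What is not proved}

The examples rely on planar topology, and they are not invariant under rotation by $\pi/2$. In \cite[Question 2.3]{KW} it is asked whether finitely many Fourier coefficients determine $c_{NS}$ among measures on $\Sc^1$ with the symmetries of the square. Theorem \ref{thm:fourier} gives a negative answer only when these symmetries are dropped. We also leave the following open.

\begin{question}
Are the exponents $\alpha_p$ optimal for $m\ge3$, or for planar measures with the symmetries of the square?
\end{question}

\section{Kac--Rice estimates}

In this section and the next, $C$ denotes constants depending only on the dimension. We use the following form of the Kac--Rice formula \cite[Theorem 6.2 and Proposition 6.5]{AW}. Let $Y$ be a smooth Gaussian field from an open subset of $\R^d$ to $\R^d$ such that every $Y(x)$ has a density $\phi_x$. Then a.s.\ $\det Y'\ne0$ at all zeros of $Y$, and the expected number of zeros in a Borel set $E$ is
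\[
\int_E\phi_x(0)\,\E\big[|\det Y'(x)|\;\big|\;Y(x)=0\big]\,dx.
\]

\subsection{Singular zeros and flips}

The first lemma is a parametric version of \cite[Lemma 3.4]{KW}. The symbol $\nabla$ always refers to the space variable.

\begin{lemma}\label{lem:KR}
Let $k\ge0$, let $I$ be a compact interval, and let $G_t(x)$ be a smooth centred Gaussian field on $\R\times\R^k$. Suppose that for each $t\in I$ the field $G_t$ is stationary with a non-degenerate spectral measure in $\Pc_k$ (for $k=0$, that $\var G_t=1$). Put
\[
\Sigma=\{(t,x)\in I\times\R^k:\ G_t(x)=0,\ \nabla G_t(x)=0\}.
\]
Then a.s.\ $\partial_tG\cdot\det\nabla^2G\ne0$ on $\Sigma$, and for Borel sets $E\subseteq I\times\R^k$,
\[
\E[\#(\Sigma\cap E)]\le C\int_E\var(\partial_tG_t(x))^{1/2}\,dt\,dx.
\]
\end{lemma}

\begin{proof}
By stationarity $G_t(x)$ is independent of $\nabla G_t(x)$. Hence $Y=(G,\nabla G)$ is non-degenerate on a neighbourhood of $I\times\R^k$. At a zero of $Y$ we have $|\det Y'|=|\partial_tG|\,|\det\nabla^2G|$, which gives the first claim.

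Fix $(t,x)$, and rotate the coordinates so that the derivatives $\partial_iG_t(x)$ are independent, with variances $\tau_i^2$. The density of $Y(t,x)$ at the origin is $C/(\tau_1\cdots\tau_k)$. Since the spectral measure $\rho_t$ of $G_t$ lies in the unit ball,
\begin{equation}\label{eq:hess}
\var(\partial_i\partial_jG_t(x))=(2\pi)^4\int\xi_i^2\xi_j^2\,d\rho_t\le(2\pi)^2\tau_i^2.
\end{equation}
Conditioning on $Y(t,x)=0$ leaves all derivatives centred Gaussian and does not increase their variances. Expanding the determinant and applying H\"older's inequality to each term, we get
\[
\E\big[|\det Y'|\;\big|\;Y=0\big]\le C\var(\partial_tG_t(x))^{1/2}\,\tau_1\cdots\tau_k.
\]
The factors $\tau_i$ cancel in the Kac--Rice formula.
\end{proof}

\begin{lemma}\label{lem:flips}
Let $k\ge1$ and let $\rho\in\Pc_k$ be non-degenerate. Then a.s.\ $0$ is a regular value of $f_\rho$, and the expected number of compact components of $f_\rho^{-1}(0)$ contained in a cube $E$ is at most $C\lambda(\rho)^{1/2}\vol(E)$.
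\end{lemma}

\begin{proof}
Choose a unit vector $\mathbf e$ with $\var(\partial_{\mathbf e}f_\rho)=\lambda(\rho)$, and apply Lemma \ref{lem:KR} to $G_t(x)=f_\rho(t\mathbf e+x)$, $x\in\mathbf e^\perp$. The points of $\Sigma$ are the \emph{flips}, the zeros of $f_\rho$ at which $\nabla f_\rho\in\R\mathbf e$. Almost surely $\partial_{\mathbf e}f_\rho\ne0$ at every flip, so there are no singular zeros. Each compact component contains a flip, namely a point where $\langle\cdot,\mathbf e\rangle$ is maximal on it.
\end{proof}

If $\rho$ is degenerate, then $f_\rho$ is a.s.\ constant in some direction and $\Nc(f_\rho;R)=0$. So for all $\rho\in\Pc_m$,
\begin{equation}\label{eq:lambda}
\E[\Nc(f_\rho;R)]\le C\lambda(\rho)^{1/2}R^m\le C'R^m.
\end{equation}

\subsection{The finite volume error}

For $m=2$ the next statement is \cite[Proposition 1.1]{KW}, and we follow the tiling argument given there.

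\begin{proposition}\label{prop:finite}
The limit \eqref{eq:cNS} exists for every $\rho\in\Pc_m$, and for $R>0$,
\[
0\le c_{NS}(\rho)-\frac{\E[\Nc(f_\rho;R)]}{(2R)^m}\le\frac CR.
\]
\end{proposition}

\begin{proof}
We may assume that $\rho$ is non-degenerate. For $L\ge R$, cover $\Dc_L$ by a grid of cubes of side $2R$, starting at a corner. A component counted by $\Nc(f_\rho;L)$ either lies in an open grid cube or meets one of $O(L/R)$ grid hyperplanes $H$. In the second case it contains a compact component of the zero set of $f_\rho|_H$. That restriction has a non-degenerate spectral measure in $\Pc_{m-1}$, so Lemma \ref{lem:flips} gives
\[
\lfloor L/R\rfloor^m\,\E[\Nc(f_\rho;R)]\le\E[\Nc(f_\rho;L)]\le\lceil L/R\rceil^m\,\E[\Nc(f_\rho;R)]+CL^m/R.
\]
Divide by $(2L)^m$ and let $L\to\infty$. The lower and upper limits differ by $O(1/R)$ for every $R$, so they coincide, and the stated bounds follow.
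\end{proof}

\section{Proof of Theorem \ref{thm:upper}: H\"older continuity}

\subsection{A deterministic lemma}

Let $F_t(x)$ be a smooth function on $\R\times\R^m$. Call $(t,x)\in\R\times\Dc_R$ an \emph{incident} if $F_t(x)=0$ and either $\nabla F_t(x)=0$, or $x$ lies on a closed facet of $\Dc_R$ to which $\nabla F_t(x)$ is normal.

\begin{lemma}\label{lem:det}
Suppose that the number $X$ of incidents with $t_0\le t\le t_1$ is finite, and that $\det\nabla^2F_t(x)\ne0$ at those with $\nabla F_t(x)=0$. Then
\[
|\Nc(F_{t_1};R)-\Nc(F_{t_0};R)|\le2X.
\]
\end{lemma}

We prove this in \S\ref{sec:detproof}.

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\Pi$ attain the minimum $D=D_R(\rho,\rho')$, and put $E=\{(\xi,\eta):|\xi-\eta|\le1/R\}$. Take independent smooth stationary centred Gaussian fields $H$ on $\R^m\times\R^m$ and $h_0,h_1$ on $\R^m$, with respective covariance functions
\[
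\int_E\cos2\pi\big(\langle x,\xi\rangle+\langle x',\eta\rangle\big)\,d\Pi,\qquad
\int_{E^c}\cos2\pi\langle x,\xi\rangle\,d\Pi,\qquad
\int_{E^c}\cos2\pi\langle x,\eta\rangle\,d\Pi.
\]
Define
\[
F_t(x)=H\big((1-t)x,tx\big)+\cos(\pi t/2)\,h_0(x)+\sin(\pi t/2)\,h_1(x).
\]
For $0\le t\le1$ the field $F_t$ is stationary. Its spectral measure $\rho_t$ belongs to $\Pc_m$ because the ball is convex, and $\rho_0=\rho$, $\rho_1=\rho'$. For $x\in\Dc_R$,
\begin{equation}\label{eq:speed}
\var(\partial_tF_t(x))=4\pi^2\int_E\langle x,\eta-\xi\rangle^2\,d\Pi+\frac{\pi^2}4\,\Pi(E^c)\le4\pi^2mD^2.
\end{equation}

Write $N_t=\Nc(F_t;R)$. Suppose first that $\rho_t$ is non-degenerate for all $t\in[t_0,t_1]\subseteq[0,1]$. Apply Lemma \ref{lem:KR} to $F$ and to its restrictions to the hyperplanes of the $2m$ facets. By \eqref{eq:speed}, the expected number of incidents with $t\in[t_0,t_1]$ is at most $C(t_1-t_0)(R^m+R^{m-1})D$. The hypotheses of Lemma \ref{lem:det} hold a.s., so
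\begin{equation}\label{eq:lip}
\E|N_{t_1}-N_{t_0}|\le C(t_1-t_0)R^mD.
\end{equation}

The function $\det\Lambda(\rho_t)$ is real analytic in $t$. If it vanishes identically, then $N_0=N_1=0$ a.s. Otherwise it has finitely many zeros in $[0,1]$. At such a zero $\tau$ we have $N_\tau=0$ a.s., and $\E[N_t]\to0$ as $t\to\tau$ by \eqref{eq:lambda}. Hence \eqref{eq:lip} extends to the closure of each interval free of zeros. Adding over these intervals proves part (1).

Part (1) and Proposition \ref{prop:finite} give
\[
|c_{NS}(\rho)-c_{NS}(\rho')|\le C\big(R^{-1}+D_R(\rho,\rho')\big),\qquad R\ge1.
\]
Let $p\le2$ and $W=W_p(\rho,\rho')$. Since $\min\{1,a\}^2\le a^p$, we have $D_R\le(RW)^{p/2}$. If $0<W\le1$, the choice $R=W^{-p/(p+2)}$ proves part (2). If $W>1$, use \eqref{eq:lambda}. The case $p>2$ follows from $W_2\le W_p$. \qed

\subsection{Proof of Lemma \ref{lem:det}}\label{sec:detproof}

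Fix $\tau\in[t_0,t_1]$. Every point of $\Dc_R$ has a neighbourhood that meets at most two components of $F_t^{-1}(0)$ for all $t$ near $\tau$. At a regular zero of $F_\tau$ this follows from the implicit function theorem. At a singular zero it follows from the Morse lemma with parameters, since a level set of $\sum\pm x_i^2$ in a ball about the origin has at most two components. Choose such open neighbourhoods $U_1,\dots,U_k$ of the points $x_1,\dots,x_k$ at which incidents occur at time $\tau$.

Let $\Gamma_1,\dots,\Gamma_n$ be the components counted by $\Nc(F_\tau;R)$ that contain no $x_i$. They are compact regular hypersurfaces. So they have disjoint open tubular neighbourhoods $V_j$ inside the cube, in each of which $F_t^{-1}(0)$ is a single compact component for $t$ near $\tau$.

We claim that for $t$ near $\tau$ every component counted by $\Nc(F_t;R)$ meets some $U_i$ or $V_j$. Otherwise there are times $t_l\to\tau$ and counted components $\gamma_l$ of $F_{t_l}^{-1}(0)$ avoiding all these sets. After passing to a subsequence, $\gamma_l$ converges in the Hausdorff metric to a compact connected set $\gamma\subseteq\Dc_R\cap F_\tau^{-1}(0)$, which also avoids them. In particular $\nabla F_\tau\ne0$ on $\gamma$.

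Near a point of $\gamma$, the zero sets of $F_{t_l}$ are connected graphs converging to the zero set of $F_\tau$. For large $l$ the component $\gamma_l$ meets this graph, and so contains it. Therefore $\gamma$ is open in $F_\tau^{-1}(0)$. Thus it is an entire component, and a closed hypersurface lying in $\Dc_R$. If it met $\partial\Dc_R$, it would be tangent to a facet and would contain some $x_i$. So $\gamma$ is one of the $\Gamma_j$, a contradiction.

It follows that $n\le\Nc(F_t;R)\le n+2k$ for all $t$ near $\tau$, including $t=\tau$. Hence the count is locally constant away from the times of incidents, and varies by at most $2k$ near a time with $k$ incidents. \qed

\begin{remark}\label{rem:noncompact}
Theorem \ref{thm:upper} also holds for even probability measures on $\R^m$ with all moments finite, $\int|\xi|^4d\rho\le M$ and $\lambda(\rho)\ge\lambda_0>0$, with $C=C(m,M,\lambda_0)$. This covers the Bargmann--Fock field, for example. Indeed, apart from smoothness, the support was used only to obtain \eqref{eq:hess} and to bound $\lambda$ from above. Both now hold with constants depending on $M$ and $\lambda_0$, and the hypotheses pass to restrictions to hyperplanes. Along the path we have $\int|\xi|^4d\rho_t\le2M$, and $\|\Lambda(\rho_t)-\Lambda(\rho)\|=O_M(D)$ by Cauchy--Schwarz. So the proof applies when $D$ is below a threshold depending on $M$ and $\lambda_0$. Above that threshold, part (1) follows from \eqref{eq:lambda}.
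\end{remark}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:fourier}: optimality}

\subsection{A family of monochromatic waves}

Fix an integer $J\ge1$, and let $\omega\in\frac12\Z$ be large. Put
\[
u=\sqrt{\frac3{4\omega^2-1}},\qquad v=\sqrt{1-u^2},\qquad
\zeta_*=\Big(\omega u,\frac v2\Big),\qquad\zeta_j=\big(ju,\sqrt{1-j^2u^2}\big)
\]
for $|j|\le J$. All these points lie on $\Sc^1$. Let $\beta=(\beta_j)_{|j|\le J}$ be a real vector with $\sum\beta_j=0$ and $\beta_j\ge0$ for $j\ne\pm1$. With $[\zeta]=\frac12(\delta_\zeta+\delta_{-\zeta})$, define
\[
\mu_{\omega,\beta}=\frac13[\zeta_*]+\frac13\sum_{|j|\le J}\sigma_j^2[\zeta_j],\qquad
\sigma_j=\Big(\mathbf 1_{\{|j|=1\}}+\frac{\beta_j}{\omega^2}\Big)^{1/2}.
\]
For bounded $\beta$ and large $\omega$ this measure belongs to $\Pc_2$.

\begin{proposition}\label{prop:asymp}
Let $\omega\to\infty$, and let $\beta=\beta(\omega)$ converge to a vector $\beta^\infty$.
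\begin{enumerate}
\item If $\omega\in\frac12+\Z$ and $\beta_j^\infty=0$ for all even $j$, then $\omega\,c_{NS}(\mu_{\omega,\beta})\to\pi/12$.
\item If $\omega\in\Z$ and $\beta_j^\infty=0$ for all even $j$, then $\omega\,c_{NS}(\mu_{\omega,\beta})\to\pi/24$.
\item If $\omega\in\Z$ and $\beta_0^\infty>0$, then $\omega\,c_{NS}(\mu_{\omega,\beta})$ has a limit strictly greater than $\pi/24$.
\end{enumerate}
\end{proposition}

The proposition is proved in \S\ref{sec:asymp}. We first deduce the two theorems.

\subsection{Proof of Theorem \ref{thm:sharp}}

Take $J=1$ and $\omega\in\Z$, and let $\mu=\mu_{\omega,0}$.

For $p\ge2$ let $\mu'=\mu_{\omega+1/2,0}$. As functions of a real variable $\omega$, the numbers $u$, $v$ and $\omega u=\sqrt{1-v^2/4}$ have derivatives $O(\omega^{-2})$. Hence $W_p(\mu,\mu')=O(\omega^{-2})$.

For $p<2$ let $\mu'=\mu_{\omega,\beta}$ with $(\beta_{-1},\beta_0,\beta_1)=(-1,2,-1)$. It arises from $\mu$ by moving a mass $\frac23\omega^{-2}$ through a distance $O(1/\omega)$. Hence $W_p(\mu,\mu')=O(\omega^{-1-2/p})$.

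In both cases Proposition \ref{prop:asymp} gives absolute constants $C_1\ge1$, $c_1>0$ and $\omega_0\in\Z$ such that
\[
W_p(\mu,\mu')\le C_1\omega^{-1/\alpha_p},\qquad|c_{NS}(\mu)-c_{NS}(\mu')|\ge c_1/\omega
\]
for all integers $\omega\ge\omega_0$. Take $\omega=\max\{\omega_0,\lceil(C_1/\epsilon)^{\alpha_p}\rceil\}$. \qed

\subsection{Proof of Theorem \ref{thm:fourier}}

Let $J=4K+3$ and $T=\{3,5,\dots,J\}$, so that $\#T=2K+1$. Let $\theta_j=\arcsin(ju)$ be the angle between $\zeta_0$ and $\zeta_j$. By Lagrange interpolation, every trigonometric polynomial $\psi$ of degree at most $K$ satisfies $\psi(0)=\sum_{j\in T}\ell_j\psi(\theta_j)$, where
\[
\ell_j=\prod_{i\in T\setminus\{j\}}\frac{\sin(\theta_i/2)}{\sin((\theta_i-\theta_j)/2)}\longrightarrow\prod_{i\in T\setminus\{j\}}\frac i{i-j}\qquad(\omega\to\infty).
\]
In particular $\sum\ell_j=1$. Fix a constant $L$ exceeding all $|\ell_j|$ for large $\omega$. Put
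\[
\beta_1=\beta_1'=-(2K+1)L,\qquad\beta_0'=1,\qquad\beta_j=L,\quad\beta_j'=L-\ell_j\quad(j\in T),
\]
with all other entries zero. Then $\mu_{\omega,\beta'}-\mu_{\omega,\beta}$ is a multiple of $[\zeta_0]-\sum\ell_j[\zeta_j]$, so its Fourier coefficients of order at most $K$ vanish. By parts (2) and (3) of Proposition \ref{prop:asymp}, the two constants differ for large integers $\omega$. \qed

\section{Proof of Proposition \ref{prop:asymp}}\label{sec:asymp}

Implied constants may now depend on $J$ and on a bound for $\beta$. We write $\T=\R/2\pi\Z$.

\subsection{Zeros of a trigonometric polynomial of degree two}

For $z\in\C$ and $y\in\T$ let
\[
p_z(y)=\cos2y-\re(ze^{iy}).
\]
Solving $p_z(y)=p_z'(y)=0$, we find that $y$ is a multiple zero exactly when
\[
z=\mathsf a(y):=e^{-iy}(\cos2y+2i\sin2y),
\]
and that $p_z''(y)=-3\cos2y$ in this case. The curve $\Ac=\mathsf a(\T)$ is an astroid, and $\mathsf a(y+\pi/2)=i\,\mathsf a(y)$. Direct computation gives
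\begin{equation}\label{eq:astroid}
|\mathsf a|^2=4-3\cos^22y,\qquad\re(\mathsf a^2)=\cos^32y,\qquad
\frac{d}{dy}\arg\mathsf a=\frac{3\cos^22y}{1+3\sin^22y}.
\end{equation}
So $\mathsf a$ is injective, and $\Ac$ has a polar equation $|z|=1/h(\arg z)$. Here $h$ is continuous, even and $\pi/2$-periodic, $\frac12\le h\le1$, and $h=1$ exactly on $\frac\pi2\Z$.

The four \emph{cusps} of $\Ac$ have modulus $2$ and arguments in $\frac\pi4+\frac\pi2\Z$. For $k\in\Z/4\Z$, the \emph{side} $k$ is the open arc of $\Ac$ between cusps on which $|\arg z-k\pi/2|<\pi/4$. Along a side, \eqref{eq:astroid} gives $h'=-2h\tan2y$, and then
\begin{equation}\label{eq:concave}
h''=-\frac{4h\,(1+3\sin^42y)}{3\cos^42y}\le-\frac23 .
\end{equation}

Outside $\Ac$ the function $p_z$ has two simple zeros, as it does for large $z$. Inside $\Ac$ it has four, as it does for $z=0$. These four zeros cut $\T$ into arcs $I_k(z)$, $k\in\Z/4\Z$. The inside is simply connected, so we may label the arcs continuously, with $I_k(0)$ centred at $k\pi/2$. The sign of $p_z$ on $I_k(z)$ is $(-1)^k$.

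On a side there is exactly one multiple zero, and it is double. So exactly one arc shrinks to a point there, and by connectedness it is the same arc along the whole side. On side $k$ it is $I_k$. Indeed, $k\pi/2\in I_k(z)$ whenever $|z|<1$, and at $z=i^k$ the point $k\pi/2$ is a double zero with $(-1)^kp_z''<0$.

\subsection{Nodal lines on a cylinder}

Let $z:\R\to\C$ be a smooth periodic path that avoids the cusps. Suppose that $F(s,y)=p_{z(s)}(y)$ has no singular zeros on the cylinder $\R\times\T$. If $z(s)\in\Ac$, then at the double zero $\partial_sF\ne0$ and $\partial_y^2F\ne0$, so the nodal line has a fold there. Such values of $s$ are therefore isolated, and at each of them $z$ crosses $\Ac$.

\begin{definition}
A \emph{passage} is a bounded component of the set of $s$ for which $z(s)$ is inside $\Ac$. Suppose that $z$ enters through side $k$ and leaves through side $l$. The passage is a \emph{return} if $l=k$. It is a \emph{cut of sign $(-1)^k$} if $l=k+2$.
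\end{definition}

\begin{lemma}\label{lem:cyl}
The contractible closed nodal lines of $F$ correspond bijectively to the returns together with the pairs of consecutive cuts of equal sign.
\end{lemma}

\begin{proof}
If $z$ never meets $\Ac$, the nodal lines are graphs over $\R$ and there is nothing to prove. Otherwise the nodal set consists of two strands between passages and of four strands over each passage. The two strands bounding $I_k$ are joined at the left end of the passage, and the two bounding $I_l$ at the right end. The others continue beyond the respective ends. There are three cases.
\begin{itemize}
\item If $l=k$, the strands bounding $I_k$ form a contractible closed curve, and the other two run through the passage.
\item If $l=k\pm1$, three of the strands form a single zigzag. The two incoming strands are connected to the two outgoing ones, and no closed curve appears.
\item If $l=k+2$, the two incoming strands bound $I_{k+2}$ and are joined to each other. The two outgoing strands bound $I_k$ and are joined to each other.
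\end{itemize}
So besides the curves of the returns there is exactly one closed curve $\gamma$ for each pair of consecutive cuts. Let $\varepsilon,\varepsilon'$ be their signs. Just to the left of the leftmost point of $\gamma$ the sign of $F$ is $-\varepsilon$. Just to the right of its rightmost point the sign is $-\varepsilon'$. The sign of $F$ near $\gamma$ distinguishes the two components of the complement of $\gamma$. Hence $\gamma$ separates the two ends of the cylinder if and only if $\varepsilon\ne\varepsilon'$. It is contractible exactly when it does not separate them.
\end{proof}

\subsection{Reduction to the cylinder}

Let $\widetilde\mu$ be obtained from $\mu_{\omega,\beta}$ by replacing each $\zeta_j$ with $(ju,v)$. This moves a mass $O(\omega^{-2})$ through a distance $O(\omega^{-2})$, so $W_2(\widetilde\mu,\mu_{\omega,\beta})=O(\omega^{-3})$. Dilate both measures by $\frac12$ so that they lie in $\Pc_2$; this divides their constants by $4$. Theorem \ref{thm:upper} then gives
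\begin{equation}\label{eq:flat}
c_{NS}(\mu_{\omega,\beta})=c_{NS}(\widetilde\mu)+O(\omega^{-3/2}).
\end{equation}

Let $B$ and $Z_j$, $|j|\le J$, be independent standard complex Gaussians, the same for all $\omega$. Up to a constant factor, $f_{\widetilde\mu}(x)=g(2\pi ux_1,\pi vx_2)$, where
\[
g(s,y)=\re\big(A(s)e^{2iy}-Be^{i(\omega s+y)}\big),\qquad A(s)=\sum_{|j|\le J}\sigma_jZ_je^{ijs}.
\]
Given the other coefficients, $A$ has a zero only if $Z_1$ lies on a certain smooth curve. So a.s.\ $A=|A|e^{i\varphi}$ with $\varphi$ smooth and $\varphi(0)\in(-\pi,\pi]$. Then
\[
g\big(s,y-\tfrac12\varphi(s)\big)=|A(s)|\,p_{z(s)}(y),
\]
where
\[
z=\frac{e^{i\vartheta}}q,\qquad q=\frac{|A|}{|B|},\qquad\vartheta(s)=\omega s+\arg B-\frac{\varphi(s)}2 .
\]
The point $z(s)$ is inside $\Ac$ exactly when $q(s)>h(\vartheta(s))$.

Almost surely Lemma \ref{lem:cyl} applies. There are no singular zeros, by Lemma \ref{lem:flips}. The cusps are avoided because $q=\frac12$ at only countably many points, while $\arg B$ is uniform and independent of $(A,|B|)$. Finally $z(s+2\pi)=\pm z(s)$, since $2\omega\in\Z$.

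Negation exchanges the sides $k$ and $k+2$, so the pattern of returns and signed cuts is $2\pi$-periodic. Let $\nu$ be the number, per period $2\pi$, of returns and of cuts whose sign equals that of the next cut.

\begin{lemma}\label{lem:UI}
Let $M=1+\max_s(|A'|+|A''|)/|B|$. For large $\omega$, almost surely:
\begin{enumerate}
\item $\nu=O(\omega)$, with a deterministic constant;
\item if $M\le\omega/10$, then every return and every cut contains a component of $\{q>1\}$, and $\nu\le4J$.
\end{enumerate}
Moreover $\E[\nu]=\E[\min\{\nu,4J\}]+O(1/\omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:astroid}, points of $\Ac$ satisfy $(4-|z|^2)^3=27(\re z^2)^2$. So the ends of the passages solve
\[
\big(4|A|^2-|B|^2\big)^3=27\big(\re(B^2e^{2i\omega s}\overline A)\big)^2 .
\]
Both sides are trigonometric polynomials in $s$. The left side has degree at most $6J$, and the right side has degree between $4\omega-2J$ and $4\omega+2J$. This proves (1).

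Suppose that $M\le\omega/10$. On a passage $|A|\ge|B|/2$, and therefore
\[
|\varphi'|\le2M,\qquad|\varphi''|\le6M^2,\qquad|q'|\le M,\qquad|q''|\le3M^2.
\]
Thus $\vartheta'\ge\omega/2$, and we may use $\vartheta$ as the variable on the passage. We get
\[
\Big|\frac{d^2q}{d\vartheta^2}\Big|\le12\Big(\frac M\omega\Big)^2+24\Big(\frac M\omega\Big)^3<\frac23 .
\]
By \eqref{eq:concave}, $q-h$ is strictly convex in $\vartheta$ between consecutive cusp directions. It is positive on the passage and vanishes at both ends, so $\vartheta$ must cross a cusp direction.

If $q\le1$ on the passage, then $h(\vartheta)<1$ there, so $\vartheta$ avoids $\frac\pi2\Z$. It then crosses exactly one cusp direction, and $l=k+1$. So a return or a cut meets $\{q>1\}$, and contains a whole component of this set since $h\le1$. As $q^2$ is a trigonometric polynomial of degree at most $2J$, there are at most $4J$ such components per period. This proves (2).

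Since $\prob(|B|<t)\le t^2$ and $B$ is independent of $A$, we have $\prob(M>\omega/10)=O(\omega^{-2})$. The last claim now follows from (1) and (2).
\end{proof}

Compact nodal components in the plane are the lifts of contractible closed nodal lines on the cylinder. By Lemma \ref{lem:cyl}, those of $g$ form $2\nu$ orbits under the period lattice $4\pi\Z\times2\pi\Z$. Since $ds\,dy=2\pi^2uv\,dx$, we get $\Nc(f_{\widetilde\mu};R)/(2R)^2\to uv\nu/2$ a.s. For fixed $\omega$ the convergence is bounded, by Lemma \ref{lem:UI}(1). Together with \eqref{eq:flat} and $\omega uv\to\sqrt3/2$, this gives
\begin{equation}\label{eq:cnu}
\omega\,c_{NS}(\mu_{\omega,\beta})=\frac{\sqrt3}4\,\E[\nu]+o(1).
\end{equation}
By Lemma \ref{lem:UI}, it remains to find the limit law of $\nu$.

\subsection{The limit law}

\emph{Step 1: the set $\{q>1\}$.} Almost surely $A=P+Q/\omega+o(1/\omega)$ in $C^2$, where
\[
P(s)=Z_1e^{is}+Z_{-1}e^{-is},\qquad Q(s)=\sum_{j\ne\pm1}\sqrt{\beta_j^\infty}\,Z_je^{ijs}.
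\]
In particular $M\le\omega/10$ for large $\omega$. The path $P$ is the image of $e^{is}$ under an a.s.\ invertible real-linear map. Let $\varphi_P=\lim\varphi$ be its continuous argument, so that $\varphi_P(s+\pi)=\varphi_P(s)\pm\pi$. Consider the event
\[
\Omega_0=\big\{\,\big||Z_1|-|Z_{-1}|\big|<|B|<|Z_1|+|Z_{-1}|\,\big\}.
\]
The vector $(|Z_1|^2,|Z_{-1}|^2,|B|^2)$, normalized to have sum one, is uniform on an equilateral triangle. By Heron's formula $\Omega_0$ corresponds to the inscribed disc. Hence
\begin{equation}\label{eq:Omega0}
\prob(\Omega_0)=\frac\pi{3\sqrt3}.
\end{equation}
Almost surely off $\Omega_0$, the set $\{q>1\}$ is empty or all of $\R$ for large $\omega$, and then $\nu=0$. From now on we condition on $\Omega_0$.

We have $\{|P|>|B|\}=(a,b)+\pi\Z$, where $0\le a<\pi$, $0<b-a<\pi$ and
\begin{equation}\label{eq:length}
\cos(b-a)=\frac{|B|^2-|Z_1|^2-|Z_{-1}|^2}{2|Z_1Z_{-1}|}.
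\end{equation}
Put $(s_1,s_2,s_3,s_4)=(a,b,a+\pi,b+\pi)$. These are simple zeros of $|P|^2-|B|^2$. So for large $\omega$ the set $\{q>1\}$ has two components per period, $(s_1',s_2')$ and $(s_3',s_4')$, with
\[
s_i'=s_i+\frac{X_i}\omega+o\Big(\frac1\omega\Big),\qquad
X_i=-\frac{\re(\overline PQ)}{\re(\overline PP')}(s_i).
\]

\emph{Step 2: the phases.} Let
\[
U=\omega a+\arg B-\tfrac12\varphi_P(a),\qquad V=\omega b+\arg B-\tfrac12\varphi_P(b),\qquad d=2\omega\mp1\in\Z,
\]
the sign being opposite to the one in Step 1. Almost surely
\begin{multline}\label{eq:phases}
\Big(\vartheta(s_1'),\ \vartheta(s_2'),\ \vartheta(s_3')-\frac{d\pi}2,\ \vartheta(s_4')-\frac{d\pi}2\Big)\\
=(U+X_1,\ V+X_2,\ U+X_3,\ V+X_4)+o(1).
\end{multline}

We claim that $(U,V)$ is asymptotically uniform on $\T^2$ and independent of $|B|$ and the $Z_j$. Let $\Phi$ be a bounded measurable function of the latter variables, and let $(k,l)\in\Z^2\setminus\{0\}$. Averaging over $\arg B$ shows that $\E[\Phi e^{i(kU+lV)}]=0$ unless $k=-l$. If $k=-l$, this expectation has the form $\E[\widetilde\Phi e^{il\omega(b-a)}]$, with $\widetilde\Phi$ bounded and not depending on $\omega$. By \eqref{eq:length} the variable $b-a$ has a density, so the expectation tends to zero by the Riemann--Lebesgue lemma. This proves the claim.

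Therefore \eqref{eq:phases} converges in law to a random vector $\Theta\in\T^4$. The pair $(\Theta_1,\Theta_2)$ is uniform on $\T^2$ and independent of $(\Theta_3-\Theta_1,\Theta_4-\Theta_2)$. The latter is distributed as $(X_3-X_1,X_4-X_2)$ modulo $2\pi$. In particular $(\Theta_3,\Theta_4)$ is uniform too. Since $P(s+\pi)=-P(s)$,
\begin{equation}\label{eq:even}
X_{i+2}-X_i=\frac{2\re(\overline PQ_{\mathrm{ev}})}{\re(\overline PP')}(s_i)\qquad(i=1,2),
\end{equation}
where $Q_{\mathrm{ev}}$ is the part of $Q$ with even $j$.

\emph{Step 3: the sides.} Fix a sample and let $\omega$ be large. In this step the implied constants may depend on the sample. We have $\vartheta'=\omega+O(1)$ everywhere. Let $k=\lfloor2\vartheta(s_1')/\pi\rfloor$, and let $s''\le s_1'$ be the point where $\vartheta=k\pi/2$. Then $s_1'-s''=O(1/\omega)$ and $q(s'')\le1=h(\vartheta(s''))$. So the passage containing $(s_1',s_2')$ begins in $[s'',s_1']$.

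At its left end $h(\vartheta)=q=1-O(1/\omega)$. By \eqref{eq:concave}, $\vartheta$ is there within $O(\omega^{-1/2})$ of $k\pi/2$ or of $(k+1)\pi/2$. The second alternative puts $\vartheta(s_1')$ within $O(\omega^{-1/2})$ of $\frac\pi2\Z$, which has probability $o(1)$ by Step 2. So with probability $1-o(1)$ the passage enters through side $k$. In the same way it leaves through side $\lceil2\vartheta(s_2')/\pi\rceil$, and the same reasoning applies to $(s_3',s_4')$.

Thus each period has two passages that meet $\{q>1\}$, and in the limit their entry and exit sides are distributed as
\[
\big(\lfloor2\Theta_1/\pi\rfloor,\ \lceil2\Theta_2/\pi\rceil\big)\qquad\text{and}\qquad
\big(\lfloor2\Theta_3/\pi\rfloor+d,\ \lceil2\Theta_4/\pi\rceil+d\big)\pmod4.
\]
Each of the two is a return with limiting probability $\frac14$, and a cut with limiting probability $\frac14$. By Lemma \ref{lem:UI}(2), no other passage is a return or a cut.

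\emph{Step 4: conclusion.} If a period contains a single cut, the next cut is its translate by $2\pi$ and has the same sign. If it contains two cuts, they contribute $2$ or $0$ to $\nu$, according as their signs agree or not. Hence
\[
\nu=\#\{\text{returns}\}+\#\{\text{cuts}\}-2\cdot\mathbf 1_{\{\text{two cuts of opposite signs}\}}.
\]
Let $\chi$ be the limiting conditional probability of two cuts of opposite signs. It exists because the parity of $d$ is fixed in each of the three cases. By \eqref{eq:cnu} and \eqref{eq:Omega0},
\[
\omega\,c_{NS}(\mu_{\omega,\beta})\longrightarrow\frac{\sqrt3}4\cdot\frac\pi{3\sqrt3}\,(1-2\chi)=\frac\pi{12}(1-2\chi).
\]

In cases (1) and (2) we have $Q_{\mathrm{ev}}=0$, so $(\Theta_3,\Theta_4)=(\Theta_1,\Theta_2)$ by \eqref{eq:even}. Either both passages are cuts or neither is, and the signs of two cuts differ by the factor $(-1)^d$. In case (1) $d$ is even, so $\chi=0$. In case (2) $d$ is odd, so $\chi=\frac14$.

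In case (3), condition also on all variables except $Z_0$. The numbers $P(a)$ and $P(b)$ are linearly independent over $\R$, because $0<b-a<\pi$. So \eqref{eq:even} is an invertible real-affine function of $Z_0$, and $\Theta$ has full support in $\T^4$. With positive limiting probability the first passage is then a cut and the second is not. Hence $\chi<\frac14$. \qed

\section{Proof of Corollary \ref{cor:torus}}

By \cite[Theorem 1.5(1)]{KW}, uniformly for $n\in S$,
\[
\E[\Nc(f_n)]=c_{NS}(\mu_n)\,n+O(\sqrt n).
\]
The monotone coupling of the angles in $[0,2\pi)$ shows that the $W_\infty$ distance from $\mu_n$ to the uniform measure is at most $2\pi\Delta_n$. So Theorem \ref{thm:upper} gives $c_{NS}(\mu_n)=c_{\mathrm{RWM}}+O(\Delta_n^{1/2})$. The measure $\mu_n$ has $O(\sqrt n)$ atoms, so $\Delta_n\gg n^{-1/2}$ and the term $O(\sqrt n)$ is absorbed.

Erd\H os and Hall \cite{EH} proved that for every $\kappa'<\frac12\log\frac\pi2$ one has $\Delta_n\le(\log n)^{-\kappa'}$ on a subset of $S$ of relative density one. Taking $\kappa'=2\kappa$ gives the second claim. \qed

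\end{document}
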